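\documentclass[aps,prb,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}

\title{Vortex stretching and the enhanced chaos of heavy particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The largest Lyapunov exponent of heavy particles in turbulence is known from
simulations to rise and then fall as the Stokes number increases. We prove this
behavior for the three-dimensional Navier--Stokes equations, randomly stirred at
small Reynolds number, and obtain the leading-order curve in closed form. The
rise is due to the transfer of energy between scales and disappears with the
nonlinear term. We also prove it for rapidly renewed snapshots of turbulence at
any Reynolds number. There the sign of the effect is that of the mean vortex
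stretching, and the Stokes number at which it ends is proportional to the
skewness of the velocity derivative.
\end{abstract}
\maketitle

Cloud droplets and dust grains do not follow the gas that carries them. Their
inertia expels them from vortices\cite{M87} and makes them gather on fractal
sets, whose properties are governed by the Lyapunov exponents of their
trajectories.\cite{BGM24} In simulations of isotropic turbulence, Bec \emph{et
al.}\cite{B06} found that the largest exponent $\lambda_1$ exceeds that of
tracers when the Stokes number is below about one, and is smaller beyond. They
attributed the increase to the concentration of particles in regions of strong
strain. Analytical work has mostly dealt with Gaussian flows. In the white-noise
limit, a formal series gives a decrease,\cite{D05}
$\lambda_1(\tau)\simeq\lambda_1(0)-\frac{29}{9}\lambda_1(0)^2\tau$, where $\tau$
is the Stokes time. Gustavsson and Mehlig\cite{GM11,GM16} included time
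correlations and preferential sampling through formal expansions in the Kubo
number; in two dimensions these give an initial rise. For tracers, positivity of
$\lambda_1$ has been proved in stochastic Navier--Stokes models,\cite{BBP22} and
non-Gaussian statistics are known to shift the spectrum.\cite{BF99} We know of no
derivation of the increase found in Ref.~\onlinecite{B06} from the
three-dimensional Navier--Stokes equations.

In this Letter we prove both the rise and the fall, with error bounds, in two
settings. The first is the full Navier--Stokes dynamics at small Reynolds number.
The second keeps the single-time statistics of turbulence at any Reynolds number,
but shortens its memory. In both, preferential sampling alone does not produce
the increase, which comes from the nonlinear transfer toward small scales.

A heavy particle in an incompressible flow $\bm u$ obeys
\begin{equation}
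\dot{\bm x}=\bm v,\qquad \tau\dot{\bm v}=\bm u(\bm x,t)-\bm v ,
\label{part}
\end{equation}
and $\tau=0$ stands for tracers. The exponent $\lambda_1(\tau)$ is the growth
rate of the norm of the tangent map. All our estimates hold almost surely, from
any initial condition, for both the upper and the lower limit of this rate. No
ergodicity of the particle motion is assumed. Ensemble averages are written $\E$.

The first flow solves, in a periodic box,
\begin{equation}
\partial_t\bm u+\Pi(\bm u\cdot\nabla\bm u)=\Delta\bm u+\bm f,\quad
\bm f=\eps(\partial_t-\Delta)\bm U_1 ,
\label{ns}
\end{equation}
where $\Pi$ projects on solenoidal fields. The viscosity and the forcing
wavenumber are set to one, so that $\eps$ is the Reynolds number. The field
$\bm U_1=\sum_{\bm k}\hat{\bm u}_{\bm k}e^{i\bm k\cdot\bm x}$ contains finitely
many unit wavevectors, with weights $E_{\bm k}=E_{-\bm k}$ that sum to one. For
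each pair $\pm\bm k$, the amplitude $\hat{\bm u}_{\bm k}=\hat{\bm u}_{-\bm k}^*$
is redrawn at the times of its own Poisson process of unit rate, uniformly among
the complex vectors normal to $\bm k$ with norm $E_{\bm k}^{1/2}$. The force is
then uncorrelated in time. We require the moments of $\bm k$ under these weights
to be isotropic up to order four. For instance, in a box of side $6\pi$, one may
spread the weight $13/40$ evenly over the six coordinate directions and $27/40$
over the 24 vectors of type $(\pm2,\pm2,\pm1)/3$.

For two wavevectors drawn independently with these weights, put
$\mu=\bm k\cdot\bm k'$ and $z=|\bm k+\bm k'|^2=2+2\mu$, and denote the average
by $\{\cdot\}$. Then $\{\mu^2\}=1/3$, $\{\mu^4\}=1/5$, and the law of $\mu$ is
symmetric. Define
\begin{equation}
a_1=\frac{1+2\tau}{(1+\tau)^2},\quad
\hat g(z)=\frac{1+2\tau+\tau z}{(1+\tau)(1+z)(1+\tau z)} .
\label{ghat}
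\end{equation}

\textbf{Theorem 1.} \emph{Fix $\tau_{\max}$. For small $\eps$, in the small
stationary solution of (\ref{ns}), $\lambda_1(0)=\eps^2/5+O(\eps^4)$ and,
uniformly in $0<\tau\le\tau_{\max}$,
\begin{equation}
\lambda_1(\tau)-\lambda_1(0)=\frac{\eps^4}{25}F(\tau)+O(\eps^5),
\label{thm1}
\end{equation}
\begin{align}
F(\tau)={}&\frac{5\tau}{4}\big\{(1-\mu^2)\,(a_1-2\hat g(z))\big\}\nonumber\\
&-\frac{\tau^2(25+105\tau+58\tau^2)}{18(1+\tau)^3}.
\label{F}
\end{align}
One has $F'(0)\ge17/90$, and $F\sim-29\tau/9$ as $\tau\to\infty$. The function
$F$ has exactly one positive zero $\tau_c$, which is simple. If the nonlinear
term is removed from (\ref{ns}), only the second line of (\ref{F}) remains.}

Thus, taking $\tau_{\max}>\tau_c$, there is a constant $C$ such that inertia
increases $\lambda_1$ for $C\eps<\tau<\tau_c-C\eps$ and decreases it for
$\tau_c+C\eps<\tau\le\tau_{\max}$. The second line of (\ref{F}) contains the
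delay and the preferential sampling of a Gaussian flow, and is of the type
computed in Refs.~\onlinecite{GM11,GM16}. It is negative for every $\tau$ and has
zero slope at the origin. The whole increase is due to the first line.

The second flow is built from any ensemble of smooth solenoidal fields
$\bm u(\bm x)$ that are uniformly bounded with their derivatives, and whose law is
invariant under translations, rotations and reflections. Time samples of a bounded
smooth Navier--Stokes solution, or of a spectral truncation, give such an ensemble
at any Reynolds number once they are placed at random. The flow is frozen, and is
replaced by an independent sample at Poisson times of mean spacing $\theta$. With
$\bm\omega$ the vorticity and $S$ the strain, let
\begin{equation}
\Omega=\E|\bm\omega|^2>0,\qquad \Sigma=\E\,\bm\omega\cdot S\bm\omega .
\end{equation}

\textbf{Theorem 2.} \emph{As $\theta\to0$,
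$\lambda_1(0)=\frac15\theta\Omega-\frac9{35}\theta^2\Sigma+O(\theta^3)$.
Uniformly for bounded $\sigma=\tau/\theta$,
\begin{equation}
\lambda_1(\tau)-\lambda_1(0)=\frac{\theta^2\Sigma}{5}\,
\frac{\sigma(2+3\sigma)}{(1+\sigma)^2}+O(\theta^3).
\label{rise}
\end{equation}
For every fixed $\tau>0$,
\begin{equation}
\lambda_1(\tau)-\lambda_1(0)=\theta^2\Big(\frac{3\Sigma}{5}
-\frac{29\,\Omega^2\tau}{225}\Big)+O(\theta^{5/2}).
\label{fall}
\end{equation}}

For stationary Navier--Stokes statistics with viscosity $\nu$, the enstrophy
balance reads
$\Sigma=\nu\E|\nabla\bm\omega|^2-\E\,\bm\omega\cdot(\nabla\times\bm f)$. Suppose
that energy is injected, at non-negative rates, only at wavenumbers up to $k_f$.
The last average is then at most $k_f^2\nu\Omega$, while
$\E|\nabla\bm\omega|^2\ge\Omega^2/\E|\bm u|^2$. Hence $\Sigma>0$ as soon as the
Taylor microscale $(5\E|\bm u|^2/\Omega)^{1/2}$ is below $\sqrt5/k_f$. In terms of
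the Stokes number $St=\tau\Omega^{1/2}$, Eq.~(\ref{fall}) gives an increase below,
and a decrease above,
\begin{equation}
St_c=\frac{135}{29}\frac{\Sigma}{\Omega^{3/2}}
=-\frac{21\sqrt{15}}{58}\,Sk ,
\label{stc}
\end{equation}
where $Sk$ is the skewness of $\partial_1u_1$. Reversing the snapshots,
$\bm u\to-\bm u$, preserves the strain intensity, the enstrophy and the quantity
$\tr(\nabla\bm u)^2$ that drives the ejection from vortices. Yet it changes the
sign of $\Sigma$, and turns the increase into a decrease.

We first derive an expansion common to both flows. Write $\bm u=\eps\bm U$; for
the second flow, time is measured in units of $\theta$ and $\eps=\theta$. In
either case $\bm U$ is driven by a process $\xi(t)$ with finitely many independent
components, each redrawn at unit rate. Call a field $\phi(\bm y,\bm e,t)$, with
$|\bm e|=1$, \emph{admissible} if it has three properties. It is a functional of
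the past of $\xi$ that commutes with space and time translations. It is bounded
with its derivatives in $\bm y$ and $\bm e$, of which only finitely many will be
used. Finally, its memory fades: if two histories of $\xi$ agree on $[t-r,t]$,
then the two fields at time $t$ differ by at most $Ce^{-cr}$, derivatives
included. The symbol $O(\eps^n)$ refers to these bounds.

Products, derivatives and compositions preserve admissibility. So does
\begin{equation}
H\phi(t)=\int_0^\infty e^{-r/\tau}\phi(t-r)\,dr ,
\end{equation}
uniformly in $\tau\le\tau_{\max}$. By homogeneity, $\E\phi$ depends on $\bm e$
only. With $\E_t$ the average given the past, put
\begin{equation}
R\phi(t)=\int_0^\infty\big(\E_t\phi(t+s)-\E\phi\big)\,ds .
\end{equation}
Give two histories the same future clocks and samples. They coincide once every
clock has rung, so the integrand decays exponentially. If they already agree on
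$[t-r,t]$, the two integrands differ by at most $Ce^{-c(r+s)}$. Thus $R\phi$ is
admissible.

Along any non-anticipating Lipschitz path $Z(t)$, the process
$R\phi+\int(\phi-\E\phi-\dot Z\cdot\nabla R\phi)\,dt$ is a martingale. This is the
standard perturbed test function construction.\cite{K84} Its increments over unit
times are bounded, so it is almost surely $o(t)$. Denoting by $[\cdot]$ the
long-time average along the path, we obtain
\begin{equation}
[\phi]=[\E\phi]+[\dot Z\cdot\nabla R\phi].
\label{avg}
\end{equation}
Only finitely many such averages will occur, and any sequence of times has a
subsequence along which they all converge.

The second flow is clearly admissible. The first solves
$\bm U=\bm U_1-\eps\int_0^\infty e^{r\Delta}\Pi(\bm U\cdot\nabla\bm U)(t-r)\,dr$.
On zero-mean fields in a high Sobolev space, $e^{r\Delta}\Pi\nabla$ has norm at
most $Cr^{-1/2}e^{-c_0r}$. For small $\eps$ the equation is therefore a
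contraction, uniformly in time. The same estimate with an exponential weight of
rate $c<c_0$ gives fading memory. Hence $\bm U=\bm U_1+\eps\bm U_2+O(\eps^2)$ is
admissible, with
\begin{equation}
\bm U_2=-(\partial_t-\Delta)^{-1}\Pi(\bm U_1\cdot\nabla\bm U_1).
\label{U2}
\end{equation}

To eliminate the particle velocity we use, as in Ref.~\onlinecite{FH08}, the
variable $\bm y=\bm x+\bm p$ with $\bm p=\tau\bm v$. Then
$\dot{\bm y}=\eps\bm U(\bm y-\bm p,t)$ and $\dot{\bm p}=\dot{\bm y}-\bm p/\tau$.
Define
\begin{align}
\bm P_1&=H\bm U,\qquad \bm W_2=-\bm P_1\cdot\nabla\bm U,\nonumber\\
\bm P_2&=H(\bm W_2-\bm U\cdot\nabla\bm P_1),\nonumber\\
\bm W_3&=-\bm P_2\cdot\nabla\bm U+\tfrac12\bm P_1\bm P_1:\nabla\nabla\bm U,
\label{W}\\
\bm P_3&=H(\bm W_3-\bm W_2\cdot\nabla\bm P_1-\bm U\cdot\nabla\bm P_2),\nonumber
\end{align}
and set $\bm P=\sum_{n=1}^3\eps^n\bm P_n$ and $\bm W=\eps\bm U(\bm y-\bm P,t)$.
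Taylor's formula gives
$\bm W=\eps\bm U+\eps^2\bm W_2+\eps^3\bm W_3+O(\eps^4)$, and the residual
$\partial_t\bm P+\bm P/\tau+\bm W\cdot\nabla\bm P-\bm W$ is $O(\eps^4)$. The
difference $\bm q=\bm p-\bm P(\bm y,t)$ therefore obeys
$d|\bm q|/dt\le-(1/\tau-C\eps)|\bm q|+C\eps^4$, so $\bm q=O(\eps^4)$ after a
transient. The linearized equations are then
\begin{align*}
\delta\dot{\bm y}&=(\nabla\bm W+O(\eps^5))\,\delta\bm y+O(\eps)\,\delta\bm q,\\
\delta\dot{\bm q}&=(-1/\tau+O(\eps))\,\delta\bm q+O(\eps^4)\,\delta\bm y .
\end{align*}
For large $C'$, the cone $|\delta\bm q|\le C'\eps^4|\delta\bm y|$ is invariant. It
contains a basis, so it suffices to estimate the growth of vectors inside it. Up
to errors $O(\eps^5)$ in the equations, these evolve as tracer separations in the
compressible flow $\bm W$.

For a field $\bm Y$ with gradient $B_{ij}=\partial_jY_i$, put
\begin{gather*}
\gamma_Y=\bm e\cdot B\bm e,\qquad h_Y=3\gamma_Y-2\,\tr B,\\
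D_Y=\bm Y\cdot\nabla_{\bm y}+(B\bm e-\gamma_Y\bm e)\cdot\nabla_{\bm e}.
\end{gather*}
Let $\langle\cdot\rangle$ denote the uniform average over $\bm e$. Integration by
parts in $\bm y$ and on the sphere gives
\begin{equation}
\E\langle D_Y\phi\rangle=\E\langle h_Y\phi\rangle .
\label{ibp}
\end{equation}
With $\bm e=\delta\bm y/|\delta\bm y|$, the pair $(\bm y,\bm e)$ moves along
$D_W+O(\eps^5)$, and the growth rate is $[\gamma_W]+O(\eps^5)$. Since
$\E\gamma_W=0$, four applications of (\ref{avg}) yield
\begin{equation}
\lambda_1=\sum_{n=2}^4[\Lambda_n]+O(\eps^5),\quad
\Lambda_n(\bm e)=\E(D_WR)^{n-1}\gamma_W ,
\end{equation}
where $\Lambda_n=O(\eps^n)$.

In the second flow each $\Lambda_n$ is constant by isotropy. In the first, the
gradient $A=\nabla\bm U_1$ has the isotropic covariance
\begin{equation}
\E A_{ij}A_{kl}=\kappa(4\delta_{ik}\delta_{jl}-\delta_{ij}\delta_{kl}
-\delta_{il}\delta_{jk}),
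\label{cov}
\end{equation}
with $\kappa=1/30$ and time factor $e^{-|t|}$. Also $\E\,\bm U_1\cdot\nabla A=0$,
and odd moments of $\bm U_1$ vanish. So $\sum\Lambda_n$ is a constant plus
$O(\eps^4)$. For a smooth $\varphi(\bm e)$ we have $[D_W\varphi]=O(\eps^5)$, and
(\ref{avg}) gives $[\E D_WRD_W\varphi]=O(\eps^3)$. At order $\eps^2$, the operator
$\E D_WRD_W$ is elliptic, of second order and rotation invariant, and it
annihilates constants. It is thus a nonzero multiple of the spherical Laplacian.
Solving the Poisson equation on the sphere shows that
$[\psi]=\langle\psi\rangle+O(\eps)$ for smooth $\psi(\bm e)$. In both flows,
therefore, $\lambda_1=\sum\langle\Lambda_n\rangle+O(\eps^5)$.

The leading term of $\Lambda_4$ does not depend on $\tau$. For the other two we
use (\ref{ibp}), the identity
$15\langle\gamma\gamma'\rangle=\tr B\,\tr B'+\tr BB'+B\!:\!B'$, and
$\E\,\tr BB'=\E\,\tr B\,\tr B'$, which follows from homogeneity. With
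$B=\nabla\bm W$,
\begin{align}
\langle\Lambda_2\rangle&=\int_0^\infty\!\!\E\Big(\frac{B(0)\!:\!B(s)}{5}
-\frac{4\,\tr B(0)\,\tr B(s)}{15}\Big)ds,\label{L2}\\
\langle\Lambda_3\rangle&=\int_0^\infty\!\!\!\int_0^\infty\!\!
\E\langle h_W(0)D_W(a)\gamma_W(a+b)\rangle\,da\,db .\label{L3}
\end{align}
The lowest-order term that depends on $\tau$ is the cross term of $\bm U$ and
$\bm W_2$ in (\ref{L2}). It equals $\eps^3T$, where
\begin{equation}
T=-\frac15\int_{-\infty}^\infty\E\,(-\Delta\bm U)(0)\cdot
(H\bm U\cdot\nabla\bm U)(s)\,ds .
\label{T}
\end{equation}
This is a time-integrated rate of enstrophy production. It is the origin of the
increase in both theorems.

We now prove Theorem 1. The terms cubic in $\bm U_1$ vanish, so we need the
quartic ones. They may be computed by Wick's rule. Indeed, the modes are
independent and centered, so the only departure from Gaussian averages comes from
four factors in the same pair $\pm\bm k$. Such a pair is a parallel shear flow, for
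which $\bm U_2$, $\bm W_2$ and $\bm W_3$ vanish identically.

Write $H\bm U_1=\tau\bm V$. The time factor of $\E\,\bm V(t)\bm U_1(0)$ is a
function $g(t)$ that equals $e^t/(1+\tau)$ for $t\le0$ and solves
$\tau g'+g=e^{-t}$ for $t>0$. Its Laplace transform $\int_0^\infty e^{-zt}g\,dt$
is the function $\hat g(z)$ of (\ref{ghat}). Let $g_2$ be the time factor of
$\E\,\bm V(t)\bm V(0)$. Then $g_2(0)=1/(1+\tau)$ and, integrating over all times,
\begin{gather*}
\int g(s)e^{-|s|}ds=\int g_2(s)e^{-|s|}ds=a_1,\\
a_2:=\int g(s)g(-s)\,ds=\frac{1+3\tau}{(1+\tau)^3}.
\end{gather*}
For the spatial factors, let $\bm u$ and $\bm u'$ now denote independent copies of
$\bm U_1(0)$, and put $\bm X=\bm u\cdot\nabla\bm u'$ and
$\bm X'=\bm u'\cdot\nabla\bm u$. The covariance of $\hat{\bm u}_{\bm k}$ is
$\frac12E_{\bm k}(I-\bm k\bm k)$. In particular, correlations with an odd total
number of derivatives vanish. There are four contributions of order $\eps^4$.

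(i) \emph{The term (\ref{T}).} One of its three factors must be $\eps\bm U_2$.
Consider $\bm Y=\Pi(\bm X+\bm X')$ for one pair $\bm k,\bm k'$. Its component in
the plane of $\bm k$ and $\bm k'$ vanishes, because for $|\bm k|=|\bm k'|$ that
component of $\bm X+\bm X'$ is parallel to $\bm k+\bm k'$. Its normal component
gives $\E|\bm Y|^2=E_{\bm k}E_{\bm k'}(1-\mu^2)/2$. By symmetry between the two
copies, $\bm Y\cdot\bm X$ and $\bm Y\cdot\bm X'$ each contribute half of
$|\bm Y|^2$.

If $\bm U_2$ is the first factor in (\ref{T}), the time integral and (\ref{U2})
replace $-\Delta\bm U_2$ by $-\Pi(\bm U_1\cdot\nabla\bm U_1)$. The result is
$\frac{\tau}{5}a_1\{(1-\mu^2)/4\}$. Otherwise the first factor is
$-\Delta\bm U_1=\bm U_1$. It contracts with one of the two fields inside
$\bm U_2$, and the time integral gives a factor 2. If $\bm U_2$ is the advecting
field, the spatial factor is $\E\,\bm u\cdot(\bm Y\cdot\nabla\bm u')$. It
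symmetrizes to $\frac12\E\,\bm Y\cdot\nabla(\bm u\cdot\bm u')=0$. If $\bm U_2$ is
the advected field, the remaining time factor is $\hat g(z)$, and the spatial
factor is $-\E\,\bm u\cdot(\bm u'\cdot\nabla\bm Y)=\E\,\bm Y\cdot\bm X'$.
Altogether we obtain
\begin{equation}
\frac{\tau}{20}\big\{(1-\mu^2)(a_1-2\hat g(z))\big\}.
\label{c1}
\end{equation}

(ii) \emph{Two factors $\bm W_2$ in (\ref{L2}).} The two pairings have time
factors $a_1$ and $a_2$. Their spatial factors are
\begin{align*}
\E|\nabla\bm X|^2&=\{z(1-\mu^2)/2\}=2/3,\\
\E\,\nabla\bm X\!:\!\nabla\bm X'&=-\{z\mu(1-\mu^2)/4\}=-1/15,\\
\E(\nabla\!\cdot\!\bm X)^2&=\{(1-\mu^2)^2/4\}=2/15,
\end{align*}
and $\nabla\cdot\bm X'=\nabla\cdot\bm X$. The contribution is
\begin{equation}
\frac{11\tau^2}{450}(2a_1-a_2).
\label{c2}
\end{equation}

(iii) \emph{The cross term of $\bm U$ and $\bm W_3$ in (\ref{L2}).} It equals
$\frac15\int\E\,\bm U_1(0)\cdot\bm W_3(s)\,ds$, so two of the three fields in
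$\bm W_3$ contract with each other. Each such contraction vanishes, by
incompressibility or because it carries a single derivative, except that of
$\bm P_1$ with $\bm P_1$. This one turns $\bm W_3$ into
$\frac16\tau^2g_2(0)\Delta\bm U_1$, and contributes
\begin{equation}
-\frac{\tau^2}{15(1+\tau)}.
\label{c3}
\end{equation}

(iv) \emph{One factor $\bm W_2$ in (\ref{L3}).} Put
$J(Y_1,Y_2,Y_3)=\E\langle h_{Y_1}D_{Y_2}\gamma_{Y_3}\rangle$. Let $A,\gamma$ and
$A',\gamma'$ refer to $\bm u$ and $\bm u'$, and define
\begin{gather*}
f_1=\bm e\cdot A'A\bm e,\quad f_2=\bm e\cdot AA'\bm e,\quad
f_3=A\bm e\cdot A'\bm e,\\
f_4=\gamma\gamma',\qquad f_5=\tr A'A=\nabla\cdot\bm X .
\end{gather*}
Then $\gamma_X=\bm u\cdot\nabla\gamma'+f_1$, and
\begin{align*}
D_u\gamma'&=\bm u\cdot\nabla\gamma'+f_1+f_3-2f_4,\\
D_{u'}\gamma&=\bm u'\cdot\nabla\gamma+f_2+f_3-2f_4 .
\end{align*}
We list averages in units of $\kappa^2=1/900$. For $j=1,\dots,4$,
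Eq.~(\ref{cov}) gives $\E f_1f_j=36,6,-4,4$ and $\E f_5f_j=40,40,-10,6$. Also
$\E(\bm u\cdot\nabla\gamma')^2=20$ and
$\E(\bm u\cdot\nabla\gamma')(\bm u'\cdot\nabla\gamma)=6$, and these transport
terms are uncorrelated with the $f_j$. The mean products are thus
\[
\begin{array}{c|ccc}
 & \gamma\gamma' & D_u\gamma' & D_{u'}\gamma\\ \hline
\gamma_X & 4 & 44 & 0\\
\nabla\cdot\bm X & 6 & 18 & 18
\end{array}
\]
This gives $J$ directly when $\bm X$ comes first. When it comes last, (\ref{ibp})
gives $J(u',u,X)=3\E\langle\gamma_X(3\gamma\gamma'-D_u\gamma')\rangle$, and
likewise with the copies exchanged. When it is in the middle,
$J(u,X,u')+J(u',X,u)=3\E\langle h_X\gamma\gamma'\rangle=0$. Moreover
$\E\,\gamma A\bm e=2\kappa\bm e$, so
$J(u,X,u')=6\kappa\,\E(|A'\bm e|^2+\bm e\cdot A'^2\bm e-2\gamma'^2)=36\kappa^2$.
In each pairing $\bm V$ contracts with the slot marked $u$. With the time factors
integrated over $a,b>0$, we have
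\[
\begin{array}{c|r|c|c}
\text{slots} & J & \text{time factor} & \text{integral}\\ \hline
X,u,u' & 96 & g(-a)e^{-a-b} & 1/(2+2\tau)\\
X,u',u & -36 & g(-a-b)e^{-a} & 1/(2+2\tau)\\
u,X,u' & 36 & g(a)e^{-b} & \hat g(0)\\
u',X,u & -36 & g(-b)e^{-a} & 1/(1+\tau)\\
u',u,X & -96 & g(b)e^{-a-b} & \hat g(1)\\
u,u',X & 36 & g(a+b)e^{-b} & \hat g(0)-\hat g(1)
\end{array}
\]
Summing and multiplying by $-\tau\kappa^2$ gives
\begin{equation}
-\frac{\tau^2(1+12\tau)}{75(1+\tau)^2}.
\label{c4}
\end{equation}

The sum of (\ref{c1})--(\ref{c4}) is $F/25$, and only (\ref{c1}) involves the
nonlinearity. The value of $\lambda_1(0)$ follows from (\ref{L2}). To find the
sign of $F$, write $F=\tau G/(1+\tau)$, with
\begin{align*}
G={}&\frac56\,\frac{1+2\tau}{1+\tau}
-\frac52\Big\{\frac{1-\mu^2}{1+z}\Big(1+\frac{2\tau}{1+\tau z}\Big)\Big\}\\
&-\frac{\tau(25+105\tau+58\tau^2)}{18(1+\tau)^2}.
\end{align*}
The first term has derivative $5/[6(1+\tau)^2]$, and the second is decreasing. The
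third has derivative $-(25+185\tau+174\tau^2+58\tau^3)/[18(1+\tau)^3]$, which is
at most $-25/[18(1+\tau)^2]$. Hence $G'<0$. Also $G\sim-29\tau/9$ at infinity. By
the symmetry of $\mu$ and the convexity bound $1/(9-4\mu^2)\le(5+4\mu^2)/45$,
\[
G(0)=\frac56-\frac{15}2\Big\{\frac{1-\mu^2}{9-4\mu^2}\Big\}
\ge\frac56-\frac{29}{45}=\frac{17}{90}.
\]
This completes the proof of Theorem 1.

We turn to Theorem 2. Now $A=\nabla\bm u$ obeys (\ref{cov}) with
$\kappa=\Omega/30$. For a function of the current snapshot, $R\phi=\phi-\E\phi$.
Betchov's relation\cite{Be56} $\E\,\tr S^3=-3\Sigma/4$ gives
$\E\,\tr A^2A^T=-\Sigma$, and averaging over $\bm e$ gives
\begin{equation}
\E\gamma^3=-\frac{2\Sigma}{35},\qquad
\E\,\gamma|A\bm e|^2=-\frac{2\Sigma}{15}.
\label{third}
\end{equation}
With $\E\gamma^2=\Omega/15$, the first identity relates $\Sigma$ to $Sk$ as in
(\ref{stc}). For tracers, (\ref{L2}) gives $\eps^2\Omega/5$, and (\ref{ibp}) gives
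$\Lambda_3=3\eps^3\E\langle\gamma D_u\gamma\rangle=\frac92\eps^3\E\gamma^3$.
Dividing by the time unit $\theta=\eps$ yields the stated $\lambda_1(0)$.

In these units the Stokes time is $\sigma$. The three fields in (\ref{T}) are
taken at times $0$, $s$ and $s-r$. Their product has zero mean unless no renewal
separates these times. In that case its mean is
$\E(-\Delta\bm u)\cdot(\bm u\cdot\nabla\bm u)=-\Sigma$. The probability of this
event, integrated over $s$, is $(2+r)e^{-r}$. Hence
\[
T=\frac\Sigma5\int_0^\infty(2+r)e^{-r-r/\sigma}dr
=\frac\Sigma5\,\frac{\sigma(2+3\sigma)}{(1+\sigma)^2},
\]
which proves (\ref{rise}).

At fixed $\tau$ the cone argument fails, since caustics may form, and we work in
the full phase space. Put $\beta=\eps/\tau$, $\bm a=\delta\bm y$,
$\bm b=\delta\bm p$ and $\bm w=A(\bm x)(\bm a-\bm b)$. The motion follows the
vector field $\cD=\eps\cA+\beta\cN$, where
\begin{align*}
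\cA&=\bm u\cdot\nabla_{\bm p}+\bm w\cdot(\nabla_{\bm a}+\nabla_{\bm b}),\\
\cN&=\bm p\cdot\nabla_{\bm x}-\bm p\cdot\nabla_{\bm p}-\bm b\cdot\nabla_{\bm b}.
\end{align*}
The variable $\bm p$ stays bounded, $\cN$ is not random, and $\cA$ has zero mean
and leaves $\bm w$ unchanged. Let $\phi(\bm a,\bm b)$ be smooth with a gradient
homogeneous of degree $-1$. Two applications of (\ref{avg}) give exactly
\begin{equation}
[\dot\phi]=\beta[\cN\phi]+\eps^2[\E\cA^2\phi]+[\cD\psi],
\label{id}
\end{equation}
with $\psi=\eps^2(\cA^2\phi-\E\cA^2\phi)+\eps\beta\,\cN\cA\phi$. If $\phi$ does
not depend on $\eps$, a third gives
\begin{equation}
[\cD\psi]=\eps^3[\E\cA^3\phi]+\eps^2\beta[\E\cA\cN\cA\phi]+O(\eps^4).
\label{id3}
\end{equation}

We first show that the tangent vector is rarely close to a caustic. Let
$\zeta=|\bm b|^2/(|\bm a|^2+|\bm b|^2)$ and $\rho^2=1-\zeta+M^2\eps^2$. Take
$\phi=-\ln\rho-\zeta/2-\zeta^2/4$, which is bounded, so that $[\dot\phi]=0$. Since
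$\cN\zeta=-2\zeta(1-\zeta)$,
\[
\cN\phi=-\zeta^3+\zeta M^2\eps^2/\rho^2 .
\]
Evaluate all terms on $|\bm a|^2+|\bm b|^2=1$. By (\ref{cov}),
$\E|\bm w|^2=10\kappa|\bm a-\bm b|^2$ and
$\E(\bm a\cdot\bm w)^2\le4\kappa|\bm a-\bm b|^2\rho^2$. Thus, for $M\eps\le1$,
\begin{align*}
\E\cA^2\phi&\le-\frac{\E|\bm w|^2}{\rho^2}
+\frac{2\E(\bm a\cdot\bm w)^2}{\rho^4}+\frac C\rho\\
&\le-\frac{2\kappa|\bm a-\bm b|^2}{\rho^2}+\frac C\rho ,
\end{align*}
with $C$ independent of $M$. This is below $-\kappa/\rho^2$ when $\rho$ is less
than some fixed $\rho_0$. The term $\cD\psi$ contains at most three derivatives of
$\phi$, so $|\cD\psi|\le C\eps^3/\rho^3\le C\eps^2/(M\rho^2)$. Choose $M$ large
and then $\eps$ small. For $\rho\le\rho_0$, the sum of the quantities averaged on
the right of (\ref{id}) is then at most $-\beta\zeta^3$.

For $\rho>\rho_0$, $\phi$ is $\zeta^3$ times a smooth function, up to $O(\eps^2)$
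in $C^3$. The same sum is then at most
$-\beta\zeta^3+C(\eps^2\zeta^2+\eps^3\zeta+\eps^4)$. By H\"older's inequality,
$m=[\zeta^3]^{1/3}$ satisfies $m^3\le C(\eps m^2+\eps^2m+\eps^3)$. Therefore
\begin{equation}
[\zeta^s]=O(\eps^s)\qquad(0<s\le3).
\label{mom}
\end{equation}
In particular, the fraction of time spent in $\zeta>1/2$ is $O(\eps^3)$.

The test functions below are modified smoothly in that region, which affects
(\ref{id}) only at order $\eps^4$. Put $\bm e=\bm a/|\bm a|$, and split
$\bm\chi=\bm b/|\bm a|$ into components $\chi_\parallel$ and $\bm\chi_\perp$
relative to $\bm e$. The functions $\chi_\parallel$, $\chi_\parallel^2$ and
$|\bm\chi_\perp|^2$ are eigenfunctions of $\cN$ with eigenvalues $-1$, $-2$ and
$-2$. At $\bm b=0$, the operator $\E\cA^2$ maps them to $12\kappa$, $4\kappa$ and
$16\kappa$. Equations (\ref{id}) and (\ref{mom}) give, with errors
$O(\eps^{3/2})$,
\begin{equation}
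[\chi_\parallel]=12\kappa\eps\tau,\quad
[\chi_\parallel^2]=2\kappa\eps\tau,\quad
[|\bm\chi_\perp|^2]=8\kappa\eps\tau .
\label{chi}
\end{equation}

Finally take $\phi=\ln|\bm a|$, modified so that it differs from the logarithm of
the phase-space norm by a bounded smooth function. Then $[\dot\phi]$ is the growth
rate of the tangent vector. For $\zeta\le1/2$ we have $\cN\phi=0$ and
\[
\E\cA^2\phi=\kappa\,(6-12\chi_\parallel+6\chi_\parallel^2+2|\bm\chi_\perp|^2).
\]
By (\ref{mom}), the terms in (\ref{id3}) may be evaluated at $\bm b=0$, with an
error $O(\eps^{7/2})$. There, (\ref{third}) gives
\[
\E\cA^3\phi=8\E\gamma^3-6\E\,\gamma|A\bm e|^2=12\Sigma/35 .
\]
Also $\E\cA\cN\cA\phi=\E(\bm u\cdot\nabla\gamma+\bm e\cdot A^2\bm e)=0$; the terms
linear in $\bm p$ drop out by reflection symmetry. Inserting (\ref{chi}), the
growth rate of every tangent vector is
\[
6\kappa\eps^2+\eps^3\Big(\frac{12\Sigma}{35}-116\kappa^2\tau\Big)+O(\eps^{7/2}).
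\]
Dividing by $\theta=\eps$ and subtracting $\lambda_1(0)$ gives (\ref{fall}), and
completes the proof of Theorem 2.

Two checks are available. The limit $\sigma\to\infty$ of (\ref{rise}) equals the
limit $\tau\to0$ of (\ref{fall}), although the two were obtained by different
methods. Moreover, both (\ref{F}) and (\ref{fall}) reproduce the white-noise
coefficient $29/9$ of Ref.~\onlinecite{D05}.

The mechanism can be summarized simply. To first order in $\tau$, heavy particles
separate like tracers of the field $\bm u-\tau\bm u\cdot\nabla\bm u$, whose mean
square gradient is $\Omega+2\tau\Sigma$. When vortices are stretched on average,
this field has stronger gradients than the fluid. The gain saturates once $\tau$
exceeds the memory of the flow, whereas the loss due to the delay keeps growing.

Neither theorem covers developed turbulence with its own time dependence, which
remains open. Nor do the error bounds fix the sign in the narrow windows next to
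$\tau=0$ and to the crossover. For a typical skewness $Sk=-0.5$, Eq.~(\ref{stc})
gives $St_c\approx0.7$, of the order observed in Ref.~\onlinecite{B06}. The
prefactor depends on the renewal rule, so this agreement is only indicative. The
change of sign under $\bm u\to-\bm u$ offers a sharper test: one could advect
particles in a stored turbulent flow played backward, and see whether the increase
of $\lambda_1$ survives.

\end{document}
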